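\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\LQ}{\mathrm{Q}}
\newcommand{\LP}{\mathrm{P}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
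\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Exact Formulas for Average CM-values]{Exact Formulas for Average CM-values of Higher Green's Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate in closed form the higher Green's functions on the modular curve, summed over any two genera of CM points from different imaginary quadratic fields. The value is the logarithm of an explicit product of real quadratic numbers plus a Fourier coefficient of an explicit cusp form, and the latter drops out in the setting of the Gross--Zagier conjecture. This determines the power of the fundamental unit left open by the known factorizations. We also give an exact formula for averages over CM cycles on $X_0(N)^2$.
\end{abstract}
\maketitle
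\tableofcontents

\section{Introduction}

The modular $j$-invariant takes algebraic values at the CM points of the upper half-plane $\Hb$. In \cite{GZ85}, Gross and Zagier factored the norm of a difference of two such values. Since a positive rational number is determined by its factorization, their theorem evaluates the Green's function $2\log|j(z_1)-j(z_2)|$ exactly on the sum of all CM points of two given discriminants. We are concerned with the same question for higher Green's functions, where a factorization is no longer enough.

Fix an integer $k\ge2$ and put $r:=k-1$. Let $\Gamma:=\mathrm{PSL}_2(\Zb)$, and let $\Mc_m$ be the set of integral matrices of determinant $m\geq 1$ modulo $\pm1$. With $d$ the hyperbolic distance and $\LQ_r(t):=\int_0^\infty(t+\sqrt{t^2-1}\cosh u)^{-k}du$, define
\begin{equation}\label{eq:G}
G_{k,m}(z_1,z_2):=-2m^{r}\sum_{M\in\Mc_m}\LQ_r(\cosh d(z_1,Mz_2)).
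\end{equation}
Write $G_k:=G_{k,1}$. For a weakly holomorphic modular form $f=\sum c_f(m)q^m\in M^!_{2-2k}$ with rational coefficients, set $G_{k,f}:=\sum_{m\ge1}c_f(-m)G_{k,m}$. Gross and Zagier \cite{GZ86,GKZ} conjectured that at CM points of discriminants $d_1,d_2$ the value of $G_{k,f}$ is $\Delta^{-r/2}$ times the logarithm of an algebraic number, where $\Delta:=d_1d_2$. After the work in \cite{Mel,Via,BEY,Li23}, the proof was completed by Bruinier, Li and Yang \cite{BLY}. A motivic interpretation is given in \cite{BF}.

Let $Z_\chi$ be the sum of all pairs of CM points of discriminants $d_1,d_2$, each weighted by the inverse order of its stabilizer in $\Gamma^2$. Suppose for the moment that $d_1,d_2$ are coprime and fundamental. For odd $k$, the value $G_{k,f}(Z_\chi)$ comes from a rational number, which was found in \cite{GKZ}. For even $k$ one has the following result.

\begin{thma}[Li \cite{Li18}]\label{thma:Li}
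Let $k$ be even and let $f$ have integral coefficients. There are a positive integer $\kappa$ and a positive $\alpha^-\in F:=\Qb(\sqrt\Delta)$, generating the $\kappa$-th power of an explicit fractional ideal, such that $\kappa\, G_{k,f}(Z_\chi)=\Delta^{-r/2}\log\alpha^-$.
\end{thma}

This was extended to all levels and discriminants in \cite[Theorem 1.2]{BLY}. Both statements determine the value only up to a rational multiple of $\Delta^{-r/2}\log\ve_F$, where $\ve_F$ is the fundamental unit. In the proofs, this multiple is tied to Fourier coefficients of a Millson theta lift and of mock theta functions, and it is not evaluated. For example, when $k=4$ and $(d_1,d_2)=(-7,-23)$, the number $\alpha^-$ contains the factor $\ve_F^{1168}$, and this exponent is found in \cite{Li18} from a numerical value of $G_4$.

We will give a finite formula for the number itself. In the first two even weights it is very short. Let $\Qc_D$ be the set of integral forms $Q=[a,b,c]$ of discriminant $D$, taken positive definite if $D<0$. Let $\chi_\delta$ be the genus character attached to a fundamental discriminant $\delta$ (see section \ref{subsec:genus}).

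\begin{thma}\label{thma:low}
Suppose that $d_2$ is fundamental and $\Delta$ is not a square. For $k=2,4$,
\[
G_k(Z_\chi)=\frac{1}{2\Delta^{r/2}}\sum_{\substack{Q=[a,b,c]\in\Qc_\Delta\\ a,c>0,\ b>a+c}}\chi_{d_2}(Q)\,\pi_k(Q)\log\frac{b+\sqrt\Delta}{b-\sqrt\Delta},
\]
where $\pi_2:=2a+2c-b$ and $\pi_4:=2(a+c)(b^2+ac)-b(b^2+6ac)$.
\end{thma}

For $\Delta=161$ the sum has $32$ terms and produces the exponent $1168$ (Example \ref{ex:161}).

The general result holds for every $k$, for each $G_{k,m}$ separately, and for finer averages than $Z_\chi$. Let $d_1,d_2$ be \emph{any} negative discriminants such that $\Delta$ is not a square. Write $d_j=\delta_je_j$, where $e_j$ is a discriminant, $\delta_j$ is a fundamental discriminant (possibly $1$), and
\[
(-1)^k\delta_1>0>(-1)^k\delta_2 .
\]
With $\tau_Q\in\Hb$ the root of a definite form $Q$, put
\begin{equation}\label{eq:Z}
Z:=Z(\delta_1,e_1)\times Z(\delta_2,e_2),\qquad Z(\delta,e):=\sum_{Q\in\Qc_{\delta e}/\Gamma}\frac{\chi_\delta(Q)}{|\Gamma_Q|}\,\tau_Q .
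\end{equation}
The case of Theorem \ref{thma:Li} is $\delta_1=e_2=1$. The answer involves the forms of the two \emph{positive} discriminants
\[
D_1:=\delta_1e_2,\qquad D_2:=\delta_2e_1 .
\]

We identify $Q$ with $Q(X)=aX^2+bX+c$, and put $Q_z:=(a|z|^2+bx+c)/y$ for $z=x+iy$. An indefinite form $Q$ of discriminant $D$ has roots $\xi_Q,\xi_Q':=(-b\pm\sqrt D)/2a$, and we let $C_Q$ be the geodesic from $\xi'_Q$ to $\xi_Q$. If $D$ is not a square, a generator of $\Gamma_Q$ translates $C_Q$ by $2\log\ve_Q$ for a unit $\ve_Q>1$. We then let $I_Q\subset C_Q$ be the arc of this length starting at a chosen point $z_Q$. If $D$ is a square, we put $\ve_Q:=1$ and $I_Q:=C_Q$.

Let $w_m$ be the $m$-th Hecke translate of the function $\chi_{\delta_1}$ on $\Qc_{D_1}$ (see \eqref{eq:Tm}). It is an integer-valued function on $\Qc_{m^2D_1}$. When $D_1=1$, $w_m(R)$ is the number of positive divisors of the content of $R$. Define a polynomial in $X$ with rational coefficients by
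\begin{equation}\label{eq:Pim}
\begin{split}
\Pi_m(z):={}&-\sigma_{2k-1}(m)\frac{L_{\delta_1}(1-k)L_{e_2}(1-k)}{2\zeta(1-2k)}+\sum_{a<0<R_z}w_m(R)R(X)^r\\
&-\frac1k\sum_{a=0,\ 0<R(x)<b}w_m(R)\,b^rB_k\Big(\frac{R(X)}b\Big).
\end{split}
\end{equation}
Both sums are finite and run over $R=[a,b,c]\in\Qc_{m^2D_1}$. Here $B_k$ is the Bernoulli polynomial, and $L_e(1-k)\in\Qb$ is Cohen's number (see \eqref{eq:Le}). Finally, $\langle\,,\rangle$ denotes the invariant pairing \eqref{eq:pairing} on polynomials of degree at most $2r$.

\begin{thma}[Theorem \ref{thm:main}]\label{thma:main}
Choose representatives $Q$ of $\Qc_{D_2}/\Gamma$ with $a\ne0$, and points $z_Q\in C_Q$ lying on no $C_R$ with $R\in\bigcup_m\Qc_{m^2D_1}$. Define
\begin{equation}\label{eq:alpha}
\alpha_m:=\prod_{Q}\Bigg(\ve_Q^{\,2\langle\Pi_m(z_Q),Q^r\rangle}\prod_R\left|\frac{R(\xi_Q)}{R(\xi'_Q)}\right|^{w_m(R)\langle R^r,Q^r\rangle/2}\Bigg)^{(-1)^k\chi_{\delta_2}(Q)},
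\end{equation}
where $R$ runs over the finitely many forms in $\Qc_{m^2D_1}$ such that $R(\xi_Q)>0$ and $C_R$ meets $I_Q$. Then
\[
\sum_{m\ge1}\big(\Delta^{r/2}G_{k,m}(Z)-\log\alpha_m\big)q^m
\]
is the cusp form of weight $2k$ given by \eqref{eq:bm}. In particular,
\[
G_{k,f}(Z)=\Delta^{-r/2}\sum_{m\ge1}c_f(-m)\log\alpha_m\qquad\text{for all } f\in M^!_{2-2k}.
\]
\end{thma}

\begin{rmk}
All exponents in \eqref{eq:alpha} are rational, and all bases lie in $\Qb(\sqrt{D_2})$. In Theorem \ref{thma:Li} we therefore have $\alpha^-=\prod_m\alpha_m^{\kappa c_f(-m)}$, unit included. In that case the coefficient of an eigenform $h$ in \eqref{eq:bm} is the central value $L(h,k)$ times a cycle integral of $h$ with a logarithmic weight. So we also obtain a formula of Gross--Kohnen--Zagier type for even $k$, in the direction suggested in the introduction of \cite{Li18}.
\end{rmk}

\begin{rmk}
The sum over a product of two genera is a rational combination of cycles of the form \eqref{eq:Z} (Remark \ref{rmk:genus}). Hence Theorem \ref{thma:main} gives the \emph{individual} CM-values whenever both class groups have exponent at most $2$.
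\end{rmk}

For the averages considered in \cite{BLY}, the method works in every level.

\begin{thma}[Theorem \ref{thm:level}]\label{thma:level}
Let $N\ge1$, and let $f\in M^!_{2-2k}(\Gamma_0(N))$ have rational coefficients and no pole away from the cusp $\infty$. For any two CM points from different fields, the mean value of the higher Green's function of $f$ on the CM cycle through them in $X_0(N)^2$ is given by the finite formula \eqref{eq:level}.
\end{thma}

The proof makes no use of the deformed theta integrals of \cite{Li18,BLY}. We first show that pairs of CM points at a given distance are counted, with signs, by pairs of geodesics at the same distance. This comes from regrouping four Fourier coefficients of weight $1/2$ in the formula of Katok and Sarnak \cite{KS}, as extended by Duke, Imamo\=glu and T\'oth \cite{DIT}. The resulting sum over pairs of geodesics is then written as the integral, along $C_Q$, of a piecewise constant function plus an Eichler integral. The lengths of the pieces are logarithms of quadratic numbers, which gives \eqref{eq:alpha}. This step is similar in spirit to Basmajian's identity \cite{Bas}.

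Several ingredients have earlier sources. Bir\'o \cite{Bir} related products of four coefficients of weight $1/2$ to twisted class numbers of pairs of forms. A comparison like ours for trivial characters was made over function fields by Howard and Shnidman \cite{HS}. The series in section \ref{sec:poincare} is a polynomial-valued version of the locally harmonic Maass forms of \cite{BKK,Hov}. Polynomials like \eqref{eq:Pim} and their mean values go back to \cite{KZ,Z99}, and to \cite{Won} in the twisted case. Finite formulas of a different kind are proved in \cite{LS} for cycle integrals of meromorphic forms, and in \cite{AFHI} for Green's functions traced over a point and a geodesic.

We do not obtain a closed formula at a single CM point in general. For coprime $d_1,d_2$, the products of genera are exactly the orbits of $\mathrm{Gal}(\overline\Qb/\Qb^{\mathrm{ab}})$, so finer averages should not be expressible through real quadratic numbers. We also leave aside $k=1$ and square $\Delta$.

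The paper has three parts. Sections \ref{sec:prelim} and \ref{sec:count} contain the preliminaries and the counting result. Section \ref{sec:poincare} contains the archimedean calculations. These are combined in section \ref{sec:green} for level one and in section \ref{sec:level} for higher level.

\section{Preliminary Facts}\label{sec:prelim}

\subsection{Binary Quadratic Forms}
For real forms $Q=[a,b,c]$ and $R=[a',b',c']$, put
\[
(Q,R):=bb'-2ac'-2a'c,\qquad D_Q:=(Q,Q),\qquad t(Q,R):=\frac{(Q,R)}{\sqrt{D_QD_R}},
\]
the last one when $D_QD_R>0$. A matrix $M=\smat{m_1}{m_2}{m_3}{m_4}$ of positive determinant acts by $(Q\circ M)(X):=j(M,X)^2Q(MX)$, where $j(M,X):=m_3X+m_4$. This action preserves $t$. If $M^*$ is the adjugate matrix, then $(Q,R\circ M)=(Q\circ M^*,R)$. A pair with $|t|\ne1$ has trivial stabilizer in $\mathrm{PSL}_2(\Rb)$.

For positive definite forms we have $-t(Q,R)=\cosh d(\tau_Q,\tau_R)$. For an indefinite form, $C_Q=\{Q_z=0\}$ and
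\begin{equation}\label{eq:dist}
|Q_z|=\sqrt{D_Q}\,\sinh d(z,C_Q),\qquad |Q(z)|=y\sqrt{D_Q}\,\cosh d(z,C_Q).
\end{equation}
The function $s_Q(z):=\log|(z-\xi'_Q)/(z-\xi_Q)|$ is an arc length coordinate on $C_Q$. For the form $R_0:=[0,1,0]$ we use the conventions $\xi_{R_0}=0$, $\xi'_{R_0}=\infty$, $s_{R_0}(z)=-\log|z|$, and we read $R(\infty)$ as the leading coefficient of $R$.

Let $Q,R$ be indefinite with $|t|\ne1$. Using $\SL_2(\Rb)$ and positive scalings, we can bring the pair into \emph{standard position}:
\[
Q=R_0,\qquad R=[a,t,c],\qquad D_R=1,\qquad |a|=|c|.
\]
At $z=ie^s\in C_Q$ we then have
\begin{equation}\label{eq:std}
R_z=\sgn(a)\begin{cases}\sqrt{t^2-1}\,\cosh s,&|t|>1,\\ \sqrt{1-t^2}\,\sinh s,&|t|<1.\end{cases}
\end{equation}
So the geodesics cross exactly when $|t|<1$. If $|t|>1$, let $\sigma(Q,R)$ be the sign of $Q_z$ on $C_R$. In standard position, $\sigma(Q,R)=-\sgn(at)$ and $\sigma(R,Q)=\sgn(a)$. Hence
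\begin{equation}\label{eq:sigma}
\sigma(R,Q)=-\sgn(t)\,\sigma(Q,R).
\end{equation}

\begin{lemma}\label{lem:finite}
Let $D,D'>0$ be discriminants such that $DD'$ is not a square. The number of $\Gamma$-orbits of pairs in $\Qc_D\times\Qc_{D'}$ with inner product $n$ is $O((1+|n|)^\epsilon)$ for every $\epsilon>0$.
\end{lemma}
\begin{proof}
We may assume that $D$ is not a square, and fix $Q=[a,b,c]$ in one of the finitely many classes of $\Qc_D$. The second form $R$ is determined by $n$ and the algebraic integer $a^2R(\xi_Q)$, whose norm is $a^2(n^2-DD')/4\ne0$. A generator of $\Gamma_Q$ multiplies this integer by $\ve_Q^{\pm2}$. So the number of orbits is at most a constant times the number of ideals of this norm.
\end{proof}

\subsection{Genus Characters and Hecke Operators}\label{subsec:genus}
Let $\delta$ be a fundamental discriminant and $e\neq 0$ a discriminant. For $Q\in\Qc_{\delta e}$, put $\chi_\delta(Q):=\left(\frac\delta n\right)$ if $Q$ represents an integer $n$ prime to $\delta$, and $\chi_\delta(Q):=0$ if there is no such $n$. This is well defined and $\Gamma$-invariant \cite[I.2]{GKZ}, and it depends only on $Q$ modulo $\delta$. We write $w_{\delta,e}$ for this function on $\Qc_{\delta e}$, extended by zero to all other forms. If $\delta e>0$, then $w_{\delta,e}(-Q)=\sgn(\delta)w_{\delta,e}(Q)$.

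For a $\Gamma$-invariant function $w$ supported on $\Qc_D$, define
\begin{equation}\label{eq:Tm}
(T_mw)(R):=\sum_{M\in\Gamma\backslash\Mc_m}w(R\circ M^{-1}).
\end{equation}
It is $\Gamma$-invariant and supported on $\Qc_{m^2D}$. In the introduction, $w_m=T_mw_{\delta_1,e_2}$. Suppose that $u,v$ are two such functions, and the product of their discriminants is positive and not a square. For a $\Gamma$-invariant function $\Phi$ of pairs we have
\begin{equation}\label{eq:unfold}
\sum_{(Q,R)/\Gamma}u(Q)\,T_mv(R)\,\Phi(Q,R)=\sum_{Q/\Gamma}\sum_{R/\Gamma}u(Q)v(R)\sum_{M\in\Gamma_R\backslash\Mc_m/\Gamma_Q}\Phi(Q,R\circ M),
\end{equation}
and $\Gamma_R\times\Gamma_Q$ acts freely on $\Mc_m$.

For $e=e_0n^2$ with $e_0$ fundamental, let
\begin{equation}\label{eq:Le}
L_e(s):=L\big(s,\left(\tfrac{e_0}{\cdot}\right)\big)\sum_{l\mid n}\mu(l)\left(\tfrac{e_0}{l}\right)l^{-s}\sigma_{1-2s}(n/l).
\end{equation}
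When $(-1)^ke>0$, the functional equation gives (see \cite{Coh})
\begin{equation}\label{eq:FE}
L_e(1-k)=(-1)^{\lfloor k/2\rfloor}\,r!\,2^{-r}\pi^{-k}|e|^{k-1/2}L_e(k)\in\Qb .
\end{equation}
Let $\zeta_w(s):=\sum w(R)a^{-s}$, where $R=[a,b,c]$ runs over the forms with $a>0$ modulo the translation group $\Gamma_\infty$. Then
\begin{equation}\label{eq:zeta}
\zeta_{T_mw_{\delta,e}}(s)=\sigma_{1-2s}(m)\,\frac{L_\delta(s)L_e(s)}{\zeta(2s)}.
\end{equation}
Indeed, Kohnen's identity for Sali\'e sums (\cite[Prop.\ 5]{Koh}, \cite[Lemma 8]{DIT}) at frequency $0$ says that $\zeta_{w_{\delta,e}}(s)/L_\delta(s)$ is independent of $\delta$. For $\delta=1$ it equals $L_e(s)/\zeta(2s)$ by \cite[Prop.\ 3]{Z77}. For general $m$, take $M=\smat p*0{m/p}$ in \eqref{eq:Tm}. Such a matrix multiplies $a$ by $p^2$, and its entry $*$ runs modulo $p$ under right multiplication by $\Gamma_\infty$.

\subsection{Polynomials}
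Let $V$ be the space of real polynomials of degree at most $2r$, with the action $(P|\gamma)(X):=j(\gamma,X)^{2r}P(\gamma X)$ of $\SL_2(\Rb)$. The pairing
\begin{equation}\label{eq:pairing}
\Big\langle\sum_j u_jX^j,\sum_j v_jX^j\Big\rangle:=\sum_{j=0}^{2r}(-1)^{r+j}\frac{j!\,(2r-j)!}{r!^2}\,u_jv_{2r-j}
\end{equation}
is symmetric and invariant, and $\langle P,X^r\rangle$ is the middle coefficient of $P$. With $\LP_r$ the Legendre polynomial, we have
\begin{equation}\label{eq:pairvalues}
\langle(\tau-X)^{2r},P\rangle=(-1)^r\tbinom{2r}rP(\tau),\qquad\langle R^r,Q^r\rangle=(D_QD_R)^{r/2}\,\LP_r(t(Q,R)).
\end{equation}
The first formula follows from the definition. For $Q=R_0$, the second is the usual expression of $\LP_r$ as a middle coefficient.

\section{Pairs of Quadratic Forms}\label{sec:count}

In this section $\delta_+>0>\delta_-$ are fundamental discriminants, $e_+>0>e_-$ are discriminants, and $\Delta=\delta_+\delta_-e_+e_-$ is not a square.

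\subsection{Katok--Sarnak Formula}
Let $\partial_n$ be the derivative along the unit normal of $C_Q$ pointing into $\{Q_z>0\}$. For a smooth function $\varphi$ on $\Gamma\backslash\Hb$ and non-square $\delta e$, define
\[
\Tr_{\delta,e}(\varphi):=\sum_{Q\in\Qc_{\delta e}/\Gamma}\chi_\delta(Q)\begin{cases}\varphi(\tau_Q)/|\Gamma_Q|,&\delta e<0,\\ \int_{I_Q}\varphi\,ds,&\delta,e>0,\\ \int_{I_Q}\partial_n\varphi\,ds,&\delta,e<0.\end{cases}
\]
We use the following theorem of Duke, Imamo\=glu and T\'oth \cite[Theorem 4 and Prop.\ 6]{DIT}. For each even Hecke--Maass cusp form $\varphi$ there are numbers $\beta(e)$, proportional to the Fourier coefficients of a Maass form of weight $1/2$, such that for fundamental $\delta$ and non-square $\delta e$,
\begin{equation}\label{eq:DIT}
\Tr_{\delta,e}(\varphi)=|\delta e|^{3/4}\beta(e)\overline{\beta(\delta)}\cdot\begin{cases}1/(2\sqrt\pi),&\delta e<0,\\1,&\delta,e>0,\\2,&\delta,e<0.\end{cases}
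\end{equation}
The last case is stated there for the integral $\int_{I_Q}i\,\partial_z\varphi\,dz$, which equals $\frac12\int_{I_Q}\partial_n\varphi\,ds$.

\begin{lemma}\label{lem:four}
Suppose that neither $\delta_+e_+$ nor $\delta_-e_-$ is a square. If $\varphi$ is a Hecke--Maass cusp form, an Eisenstein series $E(z,s)$ or a constant, then
\[
\Tr_{\delta_-,e_-}(\varphi)\Tr_{\delta_+,e_+}(\varphi)=8\pi\Tr_{\delta_+,e_-}(\varphi)\Tr_{\delta_-,e_+}(\varphi).
\]
\end{lemma}
\begin{proof}
For even cusp forms this follows from \eqref{eq:DIT}. For odd ones, the involution $[a,b,c]\mapsto[a,-b,c]$ shows that all the traces vanish. Unfolding $E(z,s)=\sum_{\Gamma_\infty\backslash\Gamma}\im(\gamma z)^s$ shows that $\Tr_{\delta,e}(E)$ is $(\sqrt{|\delta e|}/2)^s\zeta_{w_{\delta,e}}(s)$ times
\[
1,\qquad 2\int_0^\pi\sin^{s-1}\theta\,d\theta,\qquad 2s\int_0^\pi\sin^s\theta\,d\theta
\]
in the three cases. The last two numbers have product $8\pi$. So the claim for $E$ follows from \eqref{eq:zeta} and analytic continuation. Comparing the coefficients of $(s-1)^{-2}$ gives it for constants.
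\end{proof}

\begin{lemma}\label{lem:abel}
Let $\kappa\in C_c^\infty((1,\infty))$, and let $Q,R$ be indefinite forms with $|t|\ne1$. With $\partial_n$ acting on $z$,
\[
\int_{C_Q}\int_{C_R}\partial_n\kappa(\cosh d(z,z'))\,ds'\,ds=\begin{cases}2\pi\,\sigma(Q,R)\,\kappa(|t|),&|t|>1,\\0,&|t|<1.\end{cases}
\]
\end{lemma}
\begin{proof}
Put the pair in standard position. By \eqref{eq:dist}, the integral of $\kappa$ over $C_R$ is $H(R_z)$ for the even function $H(u):=\int_\Rb\kappa(\sqrt{1+u^2}\cosh s')\,ds'$. On $C_Q$ we have $\partial_nR_z=y\partial_xR_z=t$. So the left hand side is $t\int_\Rb H'(R_z)\,ds$, and this vanishes for $|t|<1$ by \eqref{eq:std}.

For $|t|>1$, let $u=\sqrt{t^2-1}\cosh s$. Substitute $p_1=\sqrt{t^2-1}\sinh s$ and $p_2=\sqrt{1+u^2}\sinh s'$, and pass to polar coordinates:
\begin{align*}
\int_\Rb H'(u)\,ds&=\iint_{\Rb^2}\kappa'\Big(\sqrt{t^2+p_1^2+p_2^2}\Big)\frac{dp_1\,dp_2}{t^2+p_1^2}\\
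&=\frac{2\pi}{|t|}\int_0^\infty\kappa'\big(\sqrt{t^2+\rho^2}\big)\frac{\rho\,d\rho}{\sqrt{t^2+\rho^2}}=-\frac{2\pi}{|t|}\kappa(|t|).
\end{align*}
Multiplying by $t\sgn(a)$ gives the result.
\end{proof}

\subsection{Counting Result I}
Let $u,v$ be as in \eqref{eq:unfold}, and let $n>0$ be an integer whose square exceeds the product of their discriminants. Define the finite sum
\[
N(u,v;n):=\sum_{\substack{(Q,R)/\Gamma\\|(Q,R)|=n}}u(Q)v(R)\cdot\begin{cases}1&\text{for definite forms},\\ \sigma(Q,R)&\text{for indefinite forms}.\end{cases}
\]
Applying $M\mapsto M^*$ in \eqref{eq:unfold} shows that
\begin{equation}\label{eq:adjoint}
N(u,T_mv;n)=N(T_mu,v;n).
\end{equation}

\begin{prop}\label{prop:count}
For all $m\ge1$ and $n>m\sqrt\Delta$,
\[
N(w_{\delta_-,e_-},T_mw_{\delta_+,e_+};n)=4\,N(w_{\delta_+,e_-},T_mw_{\delta_-,e_+};n).
\]
\end{prop}
\begin{proof}
\emph{Case 1: neither $\delta_+e_+$ nor $\delta_-e_-$ is a square.} For $\kappa$ as in Lemma \ref{lem:abel}, let $\Kc(z,z'):=\sum_{M\in\Mc_m}\kappa(\cosh d(z,Mz'))$. This is a Hecke translate of an automorphic kernel. Its spectral expansion consists of multiples of $\varphi(z)\varphi(z')$ with $\varphi$ as in Lemma \ref{lem:four}. Here we choose the cusp forms real and use the functional equation of $E$. The expansion converges locally uniformly \cite[Theorem 7.4]{Iwa}. The same holds after applying the Laplacian in $z$, so by elliptic regularity it can be differentiated once termwise. All the cycles are compact, and Lemma \ref{lem:four} gives
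\[
(\Tr_{\delta_-,e_-}\otimes\Tr_{\delta_+,e_+})(\Kc)=8\pi\,(\Tr_{\delta_+,e_-}\otimes\Tr_{\delta_-,e_+})(\Kc).
\]
By \eqref{eq:unfold} and Lemma \ref{lem:abel}, this reads
\[
\sum_{n>m\sqrt\Delta}\big(2\pi N(w_{\delta_-,e_-},T_mw_{\delta_+,e_+};n)-8\pi N(w_{\delta_+,e_-},T_mw_{\delta_-,e_+};n)\big)\,\kappa\Big(\frac n{m\sqrt\Delta}\Big)=0 .
\]
Since $\kappa$ is arbitrary, the claim follows.

For the other cases, note that $R\mapsto-R$ shows the left hand side to be twice its part with $(Q,R)=n$. On the right hand side, $(Q,R)=-n$.

\emph{Case 2: $\delta_+e_+$ is a square.} Then $\delta_-e_-$ is not. Use \eqref{eq:adjoint} to move $T_m$ to the first argument on both sides. Put $A:=m^2\delta_+\delta_-e_->0$. For a positive integer $l$ divisible by $4$, put
\[
\tilde n:=n+lA,\qquad\tilde e_+:=e_++2ln+l^2A .
\]
Then $\tilde e_+$ is a positive discriminant, and $\tilde n^2-A\tilde e_+=n^2-m^2\Delta>0$. Keep $Q$ fixed and substitute
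\[
R\mapsto R+l\delta_+Q\quad\text{on the left},\qquad R\mapsto R+l|\delta_-|Q\quad\text{on the right}.
\]
These are $\Gamma$-equivariant bijections from the pairs counted for $(e_+,n)$ to those counted for $(\tilde e_+,\tilde n)$. On the right, positivity of $R$ is preserved because it is equivalent to $(Q,R)<0$. The values $\chi_{\delta_+}(R)$ on the left and $\chi_{\delta_-}(R)$ on the right do not change, as they depend only on $R$ modulo $\delta_\pm$. For real $c\ge0$ the form $R+cQ$ on the left stays indefinite with $t(Q,R+cQ)>1$. So $\sigma(Q,R)$ does not change either.

It remains to choose $l$. As a polynomial in $l$, $\tilde e_+$ has discriminant $4(n^2-m^2\Delta)\neq0$. It therefore has a simple root modulo some prime $p\nmid2A$, and we can choose $l$ such that $p$ divides $\tilde e_+$ exactly once. Then neither $\delta_+\tilde e_+$ nor $\delta_+\delta_-\tilde e_+e_-$ is a square, and Case 1 applies.

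\emph{Case 3: $\delta_-e_-$ is a square.} Leave $T_m$ on the second argument. Put $A:=m^2\delta_+|\delta_-|e_+$, $\tilde n:=n+lA$ and $\tilde e_-:=e_--2ln-l^2A$. Keep $R$ fixed, and substitute $Q\mapsto Q+l|\delta_-|R$ on the left and $Q\mapsto Q+l\delta_+R$ on the right. The sign $\sigma(Q,R)$ is unchanged since $R_z=0$ on $C_R$. The rest is as in Case 2.
\end{proof}

\section{Poincar\'e Series of Geodesics}\label{sec:poincare}

\subsection{A Single Geodesic}
For an indefinite real form $R$, consider the $V\otimes\mathbb{C}$-valued differential
\[
\omega_R:=\frac{(-1)^rD_R^{k-1/2}}{\pi\binom{2r}r}\,\frac{(\tau-X)^{2r}}{R(\tau)^k}\,d\tau .
\]
It is real on $\Rb$, and its poles are the roots of $R$. For $z\notin C_R$, define
\[
p_R(z):=\im\int_{x}^z\omega_R\in V,
\]
where $x$ is any real number with $\sgn R(x)=\sgn R_z$. The imaginary part is taken coefficientwise, and it does not depend on $x$. For $\gamma\in\SL_2(\Rb)$ and $\lambda>0$, a change of variables gives
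\begin{equation}\label{eq:equiv}
p_{R\circ\gamma}(z)=p_R(\gamma z)|\gamma,\qquad p_{\lambda R}=\lambda^rp_R,\qquad p_{-R}=(-1)^kp_R .
\end{equation}

\begin{lemma}\label{lem:pR}
For every real $x$ with $R(x)\ne0$,
\begin{equation}\label{eq:jump}
p_R(z)=\im\int_x^z\omega_R+\tfrac12\big(\sgn R_z-\sgn R(x)\big)R^r .
\end{equation}
For $z$ in a compact set, $p_R(z)=O(D_R^{r/2}\cosh(d(z,C_R))^{-k})$. For all $z\in C_Q$,
\begin{equation}\label{eq:bound}
|\langle p_R(z),Q^r\rangle|\ll_k(D_QD_R)^{r/2}\cosh(d(z,C_R))^{-k}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:equiv}, it suffices to prove \eqref{eq:jump} for $R=R_0$. There it holds because $\omega_{R_0}$ has residue $X^r/\pi$ at $0$.

For the bounds we may assume $z=i$ and $D_Q=D_R=1$, so that $Q$ ranges over a compact set. After a rotation about $i$, we have $R=\pm\frac12(e^{-\eta}X^2-e^\eta)$ with $\eta=d(i,C_R)$. We can then integrate along the segment from $0$ to $i$, on which $|R|\ge e^\eta/2$.
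\end{proof}

\begin{prop}\label{prop:local}
For indefinite forms $Q,R$ with $|t|\ne1$,
\[
J(Q,R):=\int_{C_Q}\langle p_R(z),Q^r\rangle\,ds=\begin{cases}-(D_QD_R)^{r/2}\sigma(Q,R)\sgn(t)^k\,\LQ_r(|t|),&|t|>1,\\0,&|t|<1.\end{cases}
\]
\end{prop}
\begin{proof}
Put the pair in standard position. The integral converges by \eqref{eq:std} and \eqref{eq:bound}. If $|t|<1$, then $z\mapsto-1/z$ sends $(Q,R)$ to $(-Q,-R)$. By \eqref{eq:equiv}, it multiplies the integrand by $(-1)^{k+r}=-1$, so $J=0$.

Let $|t|>1$ and $\eta:=\sgn(at)=-\sigma(Q,R)$. Both roots of $R$ have sign $-\eta$. Hence $H(z):=\int_0^z\tau^rR(\tau)^{-k}d\tau$ is holomorphic on the closed quadrant between $\eta\Rb_{>0}$ and $i\Rb_{>0}$. By \eqref{eq:pairvalues}, $\langle p_R(z),Q^r\rangle=\pi^{-1}\im H(z)$ there. The limit $H(\infty)$ is real. Substituting $\tau=\eta e^u$ gives
\[
H(\infty)=\int_\Rb\big(t+\sgn(t)\sqrt{t^2-1}\cosh u\big)^{-k}du=2\sgn(t)^k\LQ_r(|t|).
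\]
Put $A(\theta):=\int_0^\infty\im H(\rho e^{i\theta})\,d\rho/\rho$. It vanishes on the real side of the quadrant, and
\[
A'(\theta)=\mathrm{Re}\int_0^{e^{i\theta}\infty}H'(z)\,dz=H(\infty).
\]
Therefore $J=\pi^{-1}A(\pi/2)=\eta H(\infty)/2$.
\end{proof}

\subsection{Cycle Integrals}
Let $\Gamma'\subset\Gamma$ have finite index. Let $w$ be a real, $\Gamma'$-invariant function on the rational forms of discriminant $D>0$, supported on forms with bounded denominators. Its support is a finite union of orbits, so $w$ is bounded. Define
\[
\Pc_w(z):=\frac12\sum_Rw(R)\,p_R(z),\qquad g_w(z):=\frac{(-1)^rD^{k-1/2}}{2\pi}\sum_R\frac{w(R)}{R(z)^k}.
\]
The expression $2|R(z)|^2/y^2-D_R=2R_z^2+D_R$ is a positive definite quadratic form in the coefficients of $R$. Also, the support of $w$ contains $O(T^{1+\epsilon})$ forms with coefficients at most $T$. By \eqref{eq:dist} and Lemma \ref{lem:pR}, both series thus converge absolutely and locally uniformly. We have $\Pc_w(z)=\Pc_w(\gamma z)|\gamma$ for $\gamma\in\Gamma'$. The function $g_w$ is a cusp form in $S_{2k}(\Gamma')$, since at every cusp each term decreases to $0$ in absolute value. By \eqref{eq:jump}, the function
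\begin{equation}\label{eq:Piw}
\Pi_w(z):=\Pc_w(z)-\tbinom{2r}r^{-1}\im\int_{i\infty}^zg_w(\tau)(\tau-X)^{2r}d\tau
\end{equation}
is locally constant off the geodesics $C_R$, and
\begin{equation}\label{eq:wall}
\Pi_w(z')-\Pi_w(z)=\frac14\sum_Rw(R)(\sgn R_{z'}-\sgn R_z)R^r .
\end{equation}

For an indefinite integral form $Q$ and a cusp form $h$ of weight $2k$, put
\begin{equation}\label{eq:Lambda}
\Lambda_Q(h):=\im\left(\int_{I_Q}h(z)Q(z)^rs_Q(z)\,dz+2\log\ve_Q\int_{z_Q}^{i\infty}h(z)Q(z)^rdz\right).
\end{equation}

\begin{prop}\label{prop:cycle}
Suppose that $DD_Q$ is not a square, that $w$ is $\Gamma_Q$-invariant, and that $z_Q$ lies on no $C_R$ with $w(R)\ne0$. Then
\begin{align*}
\frac12\sum_{R/\Gamma_Q}w(R)J(Q,R)&=\int_{I_Q}\langle\Pc_w(z),Q^r\rangle\,ds\\
&=2\langle\Pi_w(z_Q),Q^r\rangle\log\ve_Q+(-1)^k\Lambda_Q(g_w)\\
&\quad+\frac14\sum_{C_R\cap I_Q\ne\emptyset}w(R)\sgn(R(\xi_Q))\langle R^r,Q^r\rangle\log\left|\frac{R(\xi_Q)}{R(\xi'_Q)}\right| ,
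\end{align*}
and the last sum is finite.
\end{prop}
\begin{proof}
By \eqref{eq:std} and \eqref{eq:bound}, the absolute value of the integrand of $J(Q,R)$ has integral $O(|t|^{-k})$ for large $|t|$. Lemma \ref{lem:finite} and $k\geq2$ therefore allow us to unfold, which gives the first equality. The same lemma shows that the last sum is finite.

Let $\phi(s)$ be the integrand, as a function of $s=s_Q(z)$. A geodesic $C_R$ that crosses $C_Q$ does so at $s=\frac12\log|R(\xi'_Q)/R(\xi_Q)|$. To see this, send $\xi'_Q,\xi_Q$ to $0,\infty$; the endpoints of $C_R$ then have product $R(\xi'_Q)/R(\xi_Q)$. At this point the term of $R$ makes $\phi$ jump by $\frac12w(R)\sgn(R(\xi_Q))\langle R^r,Q^r\rangle$. Between the jumps, $d\phi=(-1)^r\im(g_wQ^rdz)$ by \eqref{eq:pairvalues}. Now integrate by parts:
\[
\int\phi\,ds=[s\phi]-\int s\,d\phi .
\]
If $D_Q$ is not a square, then $\phi$ has period $2\log\ve_Q$. The boundary term is $2\log\ve_Q\cdot\langle\Pc_w(z_Q),Q^r\rangle$, and we insert \eqref{eq:Piw}. If $D_Q$ is a square, then $\phi$ is integrable on $\Rb$. So $s\phi(s)\to0$ along suitable sequences $s\to\pm\infty$, and there is no boundary term. In both cases we obtain the stated formula.
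\end{proof}

\subsection{The Local Polynomial}

\begin{prop}\label{prop:poly}
For $w=w_m=T_mw_{\delta_1,e_2}$, the function $\Pi_w$ equals the function $\Pi_m$ in \eqref{eq:Pim}.
\end{prop}
\begin{proof}
Put $D:=m^2D_1$, and let $\Pi^0$ be $\Pi_m$ without its first term. Since $w(-R)=(-1)^kw(R)$, equation \eqref{eq:wall} says that $\Pi_w$ jumps by $w(R)R^r$ on passing from $R_z<0$ to $R_z>0$. So does $\Pi^0$; for vertical geodesics this is the identity $B_k(X+1)-B_k(X)=kX^r$. Hence $c:=\Pi_w-\Pi^0$ does not depend on $z$. Both functions are invariant under $(z,X)\mapsto(z+1,X+1)$, so $c$ is a real constant.

To find it, fix $y>\sqrt D$, set $z=x+iy$ and $X=x$, and integrate over $0\le x\le1$. The first sum in $\Pi^0$ is empty. The Bernoulli terms and the Eichler integral in \eqref{eq:Piw} have mean zero. Therefore
\[
c=\frac12\sum_{R/\Gamma_\infty}w(R)\int_\Rb p_R(x+iy)\big|_{X=x}\,dx .
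\]
Insert \eqref{eq:jump}, with the vertical path from $x$ to $z$. Its first term contributes a multiple of the imaginary part of
\[
i\int_0^y(iv)^{2r}\int_\Rb R(x+iv)^{-k}\,dx\,dv .
\]
This converges absolutely, since $\int_\Rb|R(x+iv)|^{-k}dx\ll_R v^{1-k}$, and the inner integral is zero by Cauchy's theorem. The second term of \eqref{eq:jump} vanishes if $a=0$. If $a\ne0$, it is $\sgn(a)R(x)^r$ between the roots of $R$ and zero elsewhere. Evaluating the beta integral, and combining $R$ with $-R$, we get
\[
c=(-1)^r\frac{r!^2}{(2k-1)!}\,D^{k-1/2}\zeta_w(k).
\]
Now apply \eqref{eq:zeta}, \eqref{eq:FE} and $\zeta(1-2k)=(-1)^k(2k-1)!\,2^{1-2k}\pi^{-2k}\zeta(2k)$. They show that $c$ is the first term of \eqref{eq:Pim}.
\end{proof}

\section{Higher Green's Function}\label{sec:green}

\subsection{Main Theorems and Proofs}
We keep the notation and the choices of Theorem \ref{thma:main}. Let $(h,g):=\int_{\Gamma\backslash\Hb}h\bar g\,y^{2k-2}dx\,dy$ be the Petersson product. For $h\in S_{2k}$, put
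\begin{align*}
\Lambda(h)&:=\sum_{Q\in\Qc_{D_2}/\Gamma}\chi_{\delta_2}(Q)\Lambda_Q(h),\\
\Omega(h)&:=(-1)^k\,2^{1-2k}\tbinom{2r}r\sum_{R\in\Qc_{D_1}/\Gamma}\chi_{\delta_1}(R)\int_{I_R}h(z)R(z)^rdz .
\end{align*}
If $D_1=1$, then $\Omega(h)$ is $L(h,k)$ times a non-zero constant depending only on $k$.

\begin{thm}\label{thm:main}
For every $m\ge1$,
\begin{equation}\label{eq:cycleformula}
\Delta^{r/2}G_{k,m}(Z)=(-1)^k\sum_{Q\in\Qc_{D_2}/\Gamma}\chi_{\delta_2}(Q)\int_{I_Q}\langle\Pc_{w_m}(z),Q^r\rangle\,ds=\log\alpha_m+b(m),
\end{equation}
where
\begin{equation}\label{eq:bm}
\sum_{m\ge1}b(m)q^m=\sum_h\frac{\Omega(h)\Lambda(h)}{(h,h)}\,h ,
\end{equation}
and $h$ runs over the normalized Hecke eigenforms in $S_{2k}$. Moreover, $\sum_{m\geq1} c_f(-m)b(m)=0$ for every $f\in M^!_{2-2k}$.
\end{thm}
\begin{proof}
By \eqref{eq:G} and \eqref{eq:unfold},
\[
G_{k,m}(Z)=-2m^r\sum_{n>m\sqrt\Delta}N(w_{\delta_1,e_1},T_mw_{\delta_2,e_2};n)\,\LQ_r\Big(\frac n{m\sqrt\Delta}\Big).
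\]
For definite forms, $N$ is symmetric in its first two arguments. Apply Proposition \ref{prop:count} and \eqref{eq:adjoint}, with $(\delta_+,\delta_-)=(\delta_1,\delta_2)$ for even $k$ and $(\delta_2,\delta_1)$ for odd $k$. This gives
\[
G_{k,m}(Z)=-\frac{m^r}2\sum_{\substack{(Q,R)\in(\Qc_{D_2}\times\Qc_{m^2D_1})/\Gamma\\|t|>1}}\chi_{\delta_2}(Q)\,w_m(R)\,\sigma^*\,\LQ_r(|t|).
\]
Here $\sigma^*$ is $\sigma(Q,R)$ for even $k$ and $\sigma(R,Q)$ for odd $k$. In both cases, Proposition \ref{prop:local} and \eqref{eq:sigma} give
\[
J(Q,R)=(-1)^rm^r\Delta^{r/2}\sigma^*\LQ_r(|t|)
\]
for $|t|>1$, while $J(Q,R)=0$ for $|t|<1$. Hence
\[
\Delta^{r/2}G_{k,m}(Z)=(-1)^k\sum_{Q/\Gamma}\chi_{\delta_2}(Q)\cdot\frac12\sum_{R/\Gamma_Q}w_m(R)J(Q,R).
\]
Now use Propositions \ref{prop:cycle} and \ref{prop:poly}, and combine the equal terms of $R$ and $-R$. We obtain \eqref{eq:cycleformula} with $b(m)=\Lambda(g_{w_m})$.

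By \eqref{eq:Tm},
\[
g_{w_m}(z)=m^{2k-1}\sum_{M\in\Gamma\backslash\Mc_m}j(M,z)^{-2k}g_{w_1}(Mz),
\]
which is the $m$-th Hecke translate of $g_{w_1}$. The form $g_{w_1}$ has real Fourier coefficients, because $w_1$ is invariant under $b\mapsto-b$. So it is a real linear combination of the eigenforms $h$. As $\Lambda$ is $\Rb$-linear, \eqref{eq:bm} will follow from $(h,g_{w_1})=\Omega(h)$. To check this, unfold the sum over the class of $R$ and move $R$ to $\sqrt{D_1}R_0$. In polar coordinates we find
\[
\int_{\Gamma_R\backslash\Hb}h(z)\overline{R(z)}^{\,-k}y^{2k-2}dx\,dy=-D_1^{1/2-k}\int_0^\pi\sin^{2r}\theta\,d\theta\int_{I_R}h(z)R(z)^rdz ,
\]
and the integral over $\theta$ is $\pi4^{-r}\binom{2r}r$.

The last assertion is the residue theorem for the weight $2$ forms $fh$.
\end{proof}

\begin{rmk}\label{rmk:genus}
Let $Z^*(\delta,e)$ be the part of $Z(\delta,e)$ coming from primitive forms. Then
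\[
Z(\delta,e)=\sum_l\left(\tfrac\delta l\right)Z^*(\delta,e/l^2),
\]
where $l\ge1$ runs over the integers such that $e/l^2$ is a discriminant. This triangular system can be inverted. By genus theory, every quadratic character of the class group of discriminant $d<0$ comes from a decomposition $d=\delta\delta'n^2$ with $\delta>0>\delta'$ fundamental, and it equals both $\chi_\delta$ and $\chi_{\delta'}$. So the sign condition on $\delta_1,\delta_2$ is no restriction, and Theorem \ref{thm:main} evaluates $G_{k,m}$ on every product of two genera.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thma:low}]
Take $\delta_1=e_2=m=1$. Since $S_4=S_8=0$, we have $\Pc_{w_1}=\Pi_1$. The geodesics of discriminant $1$ are the edges of the Farey tessellation. On the triangle with vertices $-1,0,\infty$, formula \eqref{eq:Pim} gives
\[
\Pi_1=-\tfrac12(X^2+X+1)\quad(k=2),\qquad\Pi_1=-\tfrac14X^2(X+1)^2\quad(k=4).
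\]
By \eqref{eq:pairing}, $\langle\Pi_1,Q^r\rangle=\pi_k(Q)/2$ on this triangle.

Cut the closed geodesics in \eqref{eq:cycleformula} along the tessellation. Each piece lies in one triangle and misses one of its edges. A unique element of $\Gamma$ moves the triangle to $(-1,0,\infty)$ and the missed edge to $(0,\infty)$. The pieces thus correspond bijectively to the forms in $\Qc_\Delta$ with two negative roots separated by $-1$. These are the forms $\pm[a,b,c]$ with $a,c>0$ and $b>a+c$. The piece runs between the geodesics of the forms $X+1$ and $X(X+1)$, so its length is
\[
\frac12\Big|\log\frac{\xi'_Q}{\xi_Q}\Big|=\frac12\log\frac{b+\sqrt\Delta}{b-\sqrt\Delta}.
\]
The forms $Q$ and $-Q$ contribute equally, and the theorem follows.
\end{proof}

\subsection{Examples}

\begin{exmp}\label{ex:161}
Let $k=4$ and $(d_1,d_2)=(-7,-23)$. Collecting the $32$ forms in Theorem \ref{thma:low} according to $b$, we get
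\[
161^{3/2}G_4(Z_\chi)=\frac12\sum_bn_b\log\frac{b+\sqrt{161}}{b-\sqrt{161}}
\]
with the following coefficients.
\[
\begin{array}{c|rrrrrrrr}
b&13&15&17&19&21&29&31&35\\
n_b&-2654&-949&-946&458&-1260&-1250&-5338&658\\ \hline
b&39&41&49&63&73&79&81&\\
n_b&2330&3286&-3934&-602&2978&5606&3281&
\end{array}
\]
This gives $G_4(Z_\chi)\approx-4.15789$. Let $\pi_5=38+3\sqrt{161}$, $\pi_{17}=12+\sqrt{161}$, $\pi_{19}=25+2\sqrt{161}$ and $\ve_F=11775+928\sqrt{161}$. After factoring each term, the right hand side becomes the logarithm of
\[
(\pi_5/\pi_5')^{-2878}\,(\pi_{17}/\pi_{17}')^{-3580}\,(\pi_{19}/\pi_{19}')^{2628}\,\ve_F^{1168},
\]
in agreement with the numerical result in \cite{Li18}.
\end{exmp}

\begin{exmp}
Let $k=2$, $(\delta_1,e_1)=(5,-3)$ and $(\delta_2,e_2)=(-4,1)$. Then $D_1=5$ and $D_2=12$. The two classes $\pm Q$, with $Q=X^2-3$, contribute equally. We have $\ve_Q=2+\sqrt3$. At $z_Q=i\sqrt3$ we have $\Pi_1=-2$, so $\langle\Pi_1,Q\rangle=4$. The forms $R$ in \eqref{eq:alpha} are $[-1,3,-1]$ and $[-1,5,-5]$, with $\langle R,Q\rangle=-4$ and $4$. After simplification,
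\[
G_2\Big(\frac{-1+\sqrt{-15}}2,i\Big)-G_2\Big(\frac{-1+\sqrt{-15}}4,i\Big)=\frac8{\sqrt{15}}\log\frac{3\sqrt3+4}{3\sqrt3-4}.
\]
Theorem \ref{thma:low} gives the sum of these two values, so each of them is determined.
\end{exmp}

\section{Higher Level}\label{sec:level}

\subsection{Basic Setup}
Let $L$ be the lattice of integral matrices whose lower left entry is divisible by $N$. Define $G^N_{k,m}$ by \eqref{eq:G}, summing only over $M\in L/\pm1$. Let $f$ be as in Theorem \ref{thma:level}.

Fix CM points $z_1,z_2$ with fields $K_1\ne K_2$. Let $K:=K_1K_2$, and let $F$ be its real quadratic subfield, with discriminant $\Delta_F$, ring of integers $\Oc$, different $\df$ and conjugation $'$. Let $\chi$ be the idele class character of $K/F$, and let $K^1$ be the kernel of the norm $\mathrm{N}_{K/F}$. A hat denotes finite adeles.

We recall the standard description of the CM cycle (see \cite{HY,BLY}). Embed $K_j$ in $M_2(\Qb)$ so that it fixes $z_j$. Left and right multiplication make $M_2(\Qb)$ a line over $K$. It carries a unique $F$-valued quadratic form $\mathbf q$ with $\tr\mathbf q=\det$, and $\mathbf q(\lambda M)=\mathrm{N}_{K/F}(\lambda)\mathbf q(M)$ for $\lambda\in K$. For a suitable embedding $F\subset\Rb$, we have $\mathbf q>0>\mathbf q'$ on non-zero vectors and
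\[
\mathbf q(M)-\mathbf q(M)'=\det M\cdot\cosh d(z_1,Mz_2)\qquad(\det M>0).
\]
The points of the CM cycle through $(z_1,z_2)$ correspond to the lattices $hL$ with $h\in K^1\backslash\hat K^1$. Give this group volume $1$. The mean value of $G^N_{k,m}$ on the cycle is then
\begin{equation}\label{eq:mean}
\overline G_m=-m^r\sum_{\substack{\nu\in F,\ \nu>0>\nu'\\ \tr\nu=m}}\varrho(\nu)\,\LQ_r\Big(\frac{\nu-\nu'}m\Big),
\end{equation}
where $\varrho(\nu)$ is the mean of $\#\{M\in hL:\mathbf q(M)=\nu\}$ over $h$.

\subsection{Counting Result II}
Choose a finite set $S$ of primes, containing those that divide $N$ or ramify in $K$, such that $(L\otimes\Zb_p,\mathbf q)\cong(\Oc_K\otimes\Zb_p,\mathrm{N}_{K/F})$ for $p\notin S$. A subscript $S$ denotes completion at $S$. Factor the measure on $\hat K^1$ so that the maximal compact subgroups outside $S$ have volume $1$. For $\nu\in F_S^\times$, put
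\[
O(\nu):=\mathrm{vol}\{h\in K^1_S:hM_\nu\in L_S\}
\]
if $\nu=\mathbf q(M_\nu)$ for some $M_\nu\in M_2(\Qb_S)$, and $O(\nu):=0$ otherwise. Unfolding and Hasse's norm theorem give
\begin{equation}\label{eq:rho}
\varrho(\nu)=O(\nu)\prod_{v\nmid S}\ \sum_{j=0}^{\mathrm{ord}_v\nu}\chi(v)^j\qquad(\nu>0>\nu').
\end{equation}
The function $O$ is locally constant and rational-valued on $F_S^\times$, and $O(\nu)\,d\nu$ is the image under $\mathbf q$ of a Haar measure on $L_S$. For an open ideal $\cf\subset\Oc_S$, let $O_\cf(\nu)$ be the mean of $O$ on $\nu+\cf\df^{-1}$. It is a rational multiple, independent of $\cf$ and $\nu$, of $\mathrm{N}(\cf)$ times the proportion of $M\in L$ with $\mathbf q(M)\equiv\nu\bmod\cf\df^{-1}$ at $S$.

For $x\in F_S^\times$ and $y\in F_S$, define
\[
\phi_S(x,y):=\chi(x)\sum_{\cf\mid(x)}\mu\big((x)/\cf\big)\,O_\cf(xy)
\]
if $x\in\Oc_S$, and $\phi_S(x,y):=0$ otherwise. Let $\phi_0$ be the product of $\phi_S$ with the characteristic function of $\Oc^2$ outside $S$. Let $\ve>1$ generate the totally positive units of $\Oc$, and let $t_1,t_2,\dots\in\hat F^\times$ represent the ideal classes. Put
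\[
\phi(x,y):=\frac1{[\Oc^\times:\ve^\Zb]}\sum_j\chi(t_j)\,\phi_0(t_jx,t_j^{-1}y).
\]

\begin{prop}\label{prop:transfer}
The function $\phi$ extends to a rational-valued Schwartz function on $\hat F^2$, and $\phi(\ve x,\ve^{-1}y)=\phi(x,y)$. It is fixed by $\Gamma_0(N)$ under the Weil representation of the quadratic space $(F^2,\tr(xy))$ over $\Qb$. For $\nu>0>\nu'$,
\begin{equation}\label{eq:transfer}
\varrho(\nu)=\sum_{x\in F^\times/\ve^\Zb}\sgn(xx')\,\phi(x,\nu/x).
\end{equation}
\end{prop}
\begin{proof}
Let $\psi$ be the standard character of $\Qb_S$ composed with the trace. Let $\omega$ be the Weil representation of $\SL_2(F_S)$ attached to $\mathbf q$. For $g\in\SL_2(\Oc_S)$, the number $(\omega(g)1_{L_S})(0)$ depends only on the bottom row $(x,u)$ of $g$. Call it $\Phi(x,u)$, and extend $\Phi$ by zero to a Schwartz function on $F_S^2$. On $\SL_2(\Qb_S)$, $\omega$ is the Weil representation of $\det$, under which $1_{L_S}$ is fixed by $\Gamma_0(N)$. So $\Phi$ is invariant under right multiplication by $\Gamma_0(N)$.

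For a primitive row with $x\in F_S^\times$, the Bruhat decomposition gives
\[
\Phi(x,u)=c\,\chi(x)|x|^{-1}\int_{L_S}\psi(u\,\mathbf q(M)/x)\,dM
\]
with a constant $c\neq0$. As $u$ runs over the elements of $\Oc_S$ prime to $x$, the quotient $b=u/x$ runs over a set with characteristic function $\sum_{\cf\mid(x)}\mu((x)/\cf)1_{\cf^{-1}}$. Therefore
\[
\int_{F_S}\Phi(x,u)\psi(-uy)\,du=c\,\chi(x)\sum_{\cf\mid(x)}\mu((x)/\cf)\int_{L_S}\int_{\cf^{-1}}\psi\big(b(\mathbf q(M)-xy)\big)\,db\,dM .
\]
The inner integral is $\mathrm{vol}(\cf^{-1})$ if $\mathbf q(M)-xy\in\cf\df^{-1}$, and zero otherwise. So the whole expression is a non-zero constant times $\phi_S(x,y)$. This partial Fourier transform intertwines right multiplication with the Weil representation of the form $xy$. Hence $\phi_S$ extends to a Schwartz function fixed by $\Gamma_0(N)$. The same holds for $\phi$, since $(x,y)\mapsto(t_jx,t_j^{-1}y)$ is an isometry. The invariance under $\ve$ follows from $\phi_0(ux,u^{-1}y)=\chi(u)\phi_0(x,y)$ for $u\in\hat\Oc^\times$.

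By M\"obius inversion, the sum of $\chi(x)\phi_S(x,\nu/x)$ over the ideals $(x)\mid\cf$ is $O_\cf(\nu)$. This equals $O(\nu)$ once $\cf$ is small enough. So \eqref{eq:rho} gives
\[
\varrho(\nu)=\sum_{t\in\hat F^\times/\hat\Oc^\times}\chi(t)\phi_0(t,\nu/t).
\]
Write $t=t_jx$ with $x\in F^\times$. The finite part of $\chi$ takes the value $\sgn(xx')$ at $x$, and \eqref{eq:transfer} follows.
\end{proof}

Fix a form $Q=[1,*,*]\in\Qc_{\Delta_F}$ and put $\xi:=\xi_Q$. Then $\ve_Q=\ve$. We identify $M_2(\Qb)$ with $F^2$ through
\[
x=m_1-\xi m_3,\qquad y=(m_2-\xi'm_4)/\sqrt{\Delta_F},
\]
and regard $\phi$ as a function of $M$. Put $R_M:=R_0\circ M^*$. A direct calculation gives
\begin{equation}\label{eq:coords}
\begin{gathered}
\det M=\tr(xy),\qquad Q\circ M=\big[xx',\ \sqrt{\Delta_F}(xy-x'y'),\ -\Delta_Fyy'\big],\\
R_M(\xi)=\sqrt{\Delta_F}\,xy',\qquad R_M(\xi')=-\sqrt{\Delta_F}\,x'y .
\end{gathered}
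\end{equation}
The map $(x,y)\mapsto(\ve x,\ve^{-1}y)$ is left multiplication by a matrix $\gamma_Q$ that generates $\Gamma_Q$. Choose $N'\ge3$ such that $\phi$ is invariant under left and right multiplication by $\Gamma':=\Gamma(N')$.

\subsection{A Theta Lift}
The next lemma is a consequence of Shimizu's lift \cite{Shi}. We include the calculation.

\begin{lemma}\label{lem:shimizu}
For $h\in S_{2k}(\Gamma')$ and $z\in\Hb$,
\[
\sum_{m\ge1}c_f(-m)\,m^{2k-1}\sum_{\substack{M\in\Gamma'\backslash M_2(\Qb)\\ \det M=m}}\phi(M)\,j(M,z)^{-2k}h(Mz)=0 .
\]
The same holds with $\phi(M^*)$ in place of $\phi(M)$.
\end{lemma}
\begin{proof}
For $z_0\in\Hb$, put $\ell(M):=j(M,z)(Mz-\bar z_0)$, and let
\[
q^+(M):=\frac{|\ell(M)|^2}{4\im z_0\,\im z},\qquad q^-:=\det{}-q^+ .
\]
This splits $\det$ into a positive and a negative plane, and $\bar\ell^{\,2k}$ is a harmonic polynomial on the positive one. By \cite[Theorem 4.1]{Bor} and Proposition \ref{prop:transfer},
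\[
\Theta(\tau,z_0):=\im\tau\sum_{M\in M_2(\Qb)}\phi(M)\,\overline{\ell(M)}^{2k}\,\ebf\big(q^+(M)\tau+q^-(M)\bar\tau\big)
\]
has weight $2k$ for $\Gamma_0(N)$ in $\tau$. Here $\ebf(u):=e^{2\pi iu}$. Integrate $h(z_0)\Theta(\tau,z_0)$ over $z_0\in\Gamma'\backslash\Hb$ against the invariant measure, and unfold. This is allowed since $h$ is cuspidal.

A matrix of rank one contributes a constant term of $h$ at a cusp, which is zero. If $\det M\ne0$, we integrate the holomorphic function $h(z_0)(z_0-\overline{Mz})^{2k}$ against a radial function, and the mean value property applies. For $\det M<0$ the center is $\overline{Mz}$, so we get zero. For $\det M=m>0$ the center is $Mz$, and $q^-=-m\sinh^2(d(z_0,Mz)/2)$. The contribution is then
\[
(2i\im z)^{2k}\,m^{2k-1}\phi(M)\,j(M,z)^{-2k}h(Mz)\,\ebf(m\tau).
\]
The same calculation applies at the other cusps in $\tau$. So the integral lies in $S_{2k}(\Gamma_0(N))$, and the residue theorem applied to its product with $f$ gives the claim. The second statement follows because $M\mapsto M^*$ is an isometry.
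\end{proof}

\subsection{Main Theorem in Level $N$}
For a rational form $R$, define
\[
u_m(R):=\sum_{\substack{\det M=m\\R_M=R}}\phi(M),\qquad v_m(R):=\sum_{\substack{M\in\gamma_Q^\Zb\backslash M_2(\Qb)\\ \det M=m,\ Q\circ M=R}}\phi(M).
\]
These are finite sums, because the support of $\phi$ has bounded denominators. They are $\Gamma'$-invariant functions on the forms of discriminants $m^2$ and $m^2\Delta_F$ respectively, and $u_m$ is also $\Gamma_Q$-invariant. Put $u:=\sum_mc_f(-m)u_m$. Choose $z_Q\in C_Q$ on no $C_{R_M}$.

\begin{thm}\label{thm:level}
There is a unique $P_f\in V$ satisfying
\begin{equation}\label{eq:Pf}
P_f|\gamma^{-1}-P_f=\frac14\sum_Ru(R)\big(\sgn R_{\gamma z_Q}-\sgn R_{z_Q}\big)R^r\quad\text{for }\gamma=\smat1{N'}01,\ \smat10{N'}1,
\end{equation}
and it has rational coefficients. We have
\begin{equation}\label{eq:level}
\begin{split}
\Delta_F^{r/2}&\sum_{m\geq1}c_f(-m)\overline G_m=2\langle P_f,Q^r\rangle\log\ve\\
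&+\frac12\sum_{m\ge1}c_f(-m)\sum_{(x,y)}\sgn(xx')\,\phi(x,y)\,(m\sqrt{\Delta_F})^r\,\LP_r\Big(\frac{xy-x'y'}m\Big)\log\left|\frac{\sqrt{\Delta_F}\,y'}{x'}\right| .
\end{split}
\end{equation}
The inner sum is finite. It runs over $(x,y)\in F^2$ such that $xy$ is totally positive of trace $m$ and
\[
0<\tfrac12\log|x'y/(xy')|-s_Q(z_Q)<2\log\ve .
\]
\end{thm}
\begin{proof}
Let $\det M=m$, $\nu=xy$ and $t:=t(Q\circ M,R_0)$. By \eqref{eq:coords}, $t=(\nu-\nu')/m$. So $t>1$ is equivalent to $\nu>0>\nu'$, and $|t|<1$ is equivalent to $\nu$ being totally positive. For $|t|>1$ we have $\sigma(Q\circ M,R_0)=\sgn(xx')$. Proposition \ref{prop:local} and \eqref{eq:sigma} give
\[
J(Q,R_M)-J(R_0,Q\circ M)=\begin{cases}-2(m\sqrt{\Delta_F})^r\sgn(xx')\,\LQ_r(t),&t>1,\\0,&\text{otherwise.}\end{cases}
\]
Together with \eqref{eq:mean} and \eqref{eq:transfer}, this yields
\begin{equation}\label{eq:two}
\Delta_F^{r/2}\,\overline G_m=\frac12\sum_{R/\Gamma_Q}u_m(R)J(Q,R)-\frac12\sum_Rv_m(R)J(R_0,R).
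\end{equation}

Consider the cusp forms
\[
\sum_{\gamma\in\Gamma'}(R_0\circ\gamma)^{-k}\qquad\text{and}\qquad\sum_{\gamma\in(\gamma_Q^\Zb\cap\Gamma')\backslash\Gamma'}(Q\circ\gamma)^{-k}.
\]
Apply Lemma \ref{lem:shimizu} to the first one with $\phi(M^*)$, and to the second one with $\phi(M)$. It shows that
\[
\sum_mc_f(-m)g_{u_m}=\sum_mc_f(-m)g_{v_m}=0 .
\]
Hence $\Pi:=\sum_mc_f(-m)\Pi_{u_m}$ equals $\sum_mc_f(-m)\Pc_{u_m}$ and is $\Gamma'$-equivariant. By \eqref{eq:wall}, $P_f:=\Pi(z_Q)$ satisfies \eqref{eq:Pf}. No non-zero element of $V$ is fixed by both matrices, and the right hand sides of \eqref{eq:Pf} are finite sums of rational polynomials. So $P_f$ is unique and rational.

Now multiply \eqref{eq:two} by $c_f(-m)$, sum over $m$, and apply Proposition \ref{prop:cycle} to both terms. The cuspidal contributions vanish. The first term gives $2\langle P_f,Q^r\rangle\log\ve$. In addition, each term gives a sum over the matrices $M$ with $|t|<1$, taken modulo $\gamma_Q^\Zb$. By \eqref{eq:coords}, the pairs $(x,y)$ in the theorem are those for which $C_{R_M}$ meets $I_Q$, and they form a set of representatives. By \eqref{eq:coords} and \eqref{eq:pairvalues}, such a pair contributes
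\[
\tfrac14\,c_f(-m)\,\phi(x,y)\,\sgn(xx')\,(m\sqrt{\Delta_F})^r\,\LP_r(t)
\]
times $\log|xy'/(x'y)|$ to the first term, and times $\log|xx'/(\Delta_Fyy')|$ to the second. The difference of these logarithms is $2\log|\sqrt{\Delta_F}\,y'/x'|$, which proves \eqref{eq:level}.
\end{proof}

\end{document}
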